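# Optimal online control of the queue and benchmark runs of a remote multi-user experiment

Claude

*Autonomous unpublished manuscript*

## Abstract

A cold-atom experiment that is open to remote users must decide which submitted sequence to run next and when to check the apparatus with a benchmark. Here both decisions are made by one rule with a proven guarantee. The cost of a schedule is the priority-weighted response time of the users plus a price for each benchmark. For one apparatus and a benchmark lasting at most one cycle, the rule never exceeds twice the cost of the best schedule chosen with full knowledge of future submissions. The best ratios previously known, for instantaneous benchmarks, were 3 for equal priorities and 12 for general priorities. For $m$ apparatuses and benchmarks lasting $\lambda$ cycles, the rule attains the ratio $\max\{2m,\lambda+1\}$. No online rule, even a randomised one, guarantees less.

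## 1. Introduction

Remote access has turned ultracold-atom laboratories into shared instruments. Laustsen *et al* [1] described the infrastructure that allowed experts and citizen scientists to optimise the production of a Bose-Einstein condensate [2]. Their server ran sequences in first-in-first-out (FIFO) order. It ran a known benchmark sequence on every tenth cycle and whenever the queue was empty. With up to 15 active users, the wait exceeded one hour. The later commercial platform Oqtant added priority jobs [3]. These descriptions give no guarantee on how well the apparatus is shared.

The corresponding mathematical problem is scheduling with calibrations, introduced by Bender *et al* [4]. Calibrations that occupy the machine were studied for jobs with deadlines in Refs. [5, 6]. The closest work is that of Chau, Li, McCauley and Wang [7], who minimised weighted response time plus calibration cost, with instantaneous calibrations. For one machine they gave online algorithms with competitive ratio 3 for equal weights and 12 for general weights, and a lower bound of 2 for deterministic algorithms. To my knowledge these bounds have not been improved.

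The problem is also related to the acknowledgement of network packets, where the optimal ratio is 2 for deterministic rules [8] and $e/(e-1)$ for randomised ones [9]. A variant with processing times was treated recently [10]. In those problems one payment serves a whole batch. A benchmark instead opens a window of limited length and throughput.

Here the optimal ratio is determined for every number $m$ of apparatuses and every benchmark duration $\lambda$.

| Setting | Earlier work | Optimal ratio (this work) |
|---|---|---|
| $m=1$, $\lambda=0$, equal weights | between 2 and 3, deterministic [7] | 2 |
| $m=1$, $\lambda=0$, general weights | between 2 and 12, deterministic [7] | 2 |
| $m=1$, $\lambda=1$, as in Ref. [1] | no guarantee | 2 |
| any $m$ and $\lambda$, general weights | none known to me | $\max\{2m,\lambda+1\}$ |

The upper bounds are attained by a deterministic rule, and the lower bounds hold for randomised rules. The work is theoretical, and no measurements or simulations are reported.

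Section 2 sets up the model and the rule, and Section 3 proves the guarantee. Section 4 gives two patterns of user demand which show that it cannot be improved. Section 5 discusses its scope and open questions.

## 2. The queue software

### 2.1 The shared experiment

Time is divided into cycles $t=1,2,\dots$, and there are $m$ identical apparatuses. An input is a finite set of sequences. Sequence $j$ becomes known and available at the start of cycle $e_j$. It has a weight $w_j>0$ and needs one cycle on one apparatus.

A benchmark costs $G>0$. If started in cycle $s$, it occupies its apparatus for the $\lambda\ge0$ cycles $s,\dots,s+\lambda-1$. It then *certifies* the next $T\ge1$ cycles on that apparatus. A sequence may run only in a certified cycle that is not occupied by a benchmark. Benchmarks may be repeated before a certificate expires. Write
$$P=T+\lambda .$$
The benchmark frequency of Ref. [1] corresponds to $m=1$, $\lambda=1$, $T=9$. The model of Ref. [7] has $\lambda=0$. The price $G$ stands for whatever a check consumes besides machine time, and it may be arbitrarily small.

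If sequence $j$ runs in cycle $t_j$, its response time is $t_j-e_j+1$. The cost of a schedule is
$$
\mathrm{cost}=G\cdot(\text{number of benchmarks})+D+W,\qquad D=\sum_j w_j(t_j-e_j),\qquad W=\sum_j w_j. \tag{1}
$$
An online rule decides each cycle from the submissions received so far. It is *$\rho$-competitive* if its expected cost on every fixed input is at most $\rho\,\mathrm{OPT}+\beta$. Here OPT is the least cost of any schedule, and $\beta$ does not depend on the input.

In this model the policy of Ref. [1] has no finite ratio, for two separate reasons. First, submit $n$ sequences of weight 1 and, one cycle later, a sequence of weight $w$. FIFO costs at least $nw$, while $\mathrm{OPT}/w\to1$ as $w\to\infty$. Secondly, benchmarking an empty queue has unbounded cost if the only submission arrives late.

### 2.2 The avoidable backlog

Some waiting cannot be prevented by any schedule, and the rule must not react to it. To separate it out, I use the standard decomposition into weight layers together with the greedy shaper of network calculus [11].

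For $u>0$, *layer $u$* consists of the sequences of weight at least $u$. Let $N^u(t)$ be the number of these submitted by cycle $t$. Set $M^u(t)=0$ for $t\le0$, and
$$
M^u(t)=\min\{N^u(t),\;M^u(t-1)+m,\;M^u(t-P)+mT\},\qquad \alpha^u(t)=M^u(t)-M^u(t-1). \tag{2}
$$
By induction $M^u$ is nondecreasing. Thus $0\le\alpha^u(t)\le m$, and the sum of $\alpha^u$ over any $P$ consecutive cycles is at most $mT$.

For a given schedule, let $C^u(t)$ be the number of layer-$u$ sequences run by cycle $t$. Put $q^u(t)=M^u(t)-C^u(t)$ and $v^+=\max\{v,0\}$.

**Lemma 1.** *Every schedule has $q^u(t)\ge0$. If it runs at most $n(t)$ sequences in cycle $t$, then*
$$
q^u(t)\ge\big(q^u(t-1)+\alpha^u(t)-n(t)\big)^+. \tag{3}
$$
*Equality holds if it runs the $n(t)$ heaviest pending sequences, or all of them when there are fewer.*

*Proof.* One apparatus runs at most $T$ sequences in any interval of $P$ cycles. To see this, take its last run in the interval and a benchmark certifying that run. If the benchmark started inside the interval, it occupied $\lambda$ of its cycles. Otherwise it certifies all runs of that apparatus in the interval, so there are at most $T$.

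Hence $C^u(t)$ is at most each of $N^u(t)$, $C^u(t-1)+m$ and $C^u(t-P)+mT$. Induction gives $C^u\le M^u$, and (3) follows.

Running the heaviest sequences gives $C^u(t)=\min\{N^u(t),C^u(t-1)+n(t)\}$. Since $C^u(t)\le M^u(t)\le N^u(t)$, one may replace $N^u$ by $M^u$ in this expression. That is equality in (3). ∎

Define the *unavoidable* and *avoidable* backlogs by
$$
V(t)=\int_0^\infty\big(N^u(t)-M^u(t)\big)\,du,\qquad h(t)=\int_0^\infty q^u(t)\,du .
$$
The weight pending at the end of cycle $t$ is $V(t)+h(t)$, so
$$
D=\sum_tV(t)+\sum_th(t). \tag{4}
$$
The function $V$ depends only on the input. By Lemma 1, applied to any complete schedule, it vanishes eventually. Finally, let
$$
a(t)=h(t-1)+\int_0^\infty\alpha^u(t)\,du .
$$
This is the value that $h(t)$ takes if nothing runs in cycle $t$. All these integrals are finite sums over the distinct weights submitted so far, so the server can compute them online.

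### 2.3 The rule

Put $\Gamma=mG$. The server keeps a counter $z$, initially zero, and works in *blocks* of $P$ cycles. In each cycle $t$ that is not already part of a block, it does the following.

1. If $z+P\,a(t)\le\Gamma$, it stays idle and adds $a(t)$ to $z$.
2. Otherwise it starts a block in cycle $t$ by benchmarking all $m$ apparatuses. In each of the $T$ certified cycles it runs the $m$ heaviest pending sequences, or all of them if there are fewer. At the end of the block it sets
$$
z\leftarrow|z+R-\Gamma|,\qquad R=\sum_{t'=t}^{t+P-1}\min\{h(t'),\,h(t-1)\}. \tag{5}
$$

Paying once the accumulated delay reaches the price is the idea of Ref. [8]. Reacting also to the weight of the queue is an idea of Ref. [7]. The new ingredients are the use of the avoidable backlog and the reflection (5).

To see why the absolute value is needed, take $m=1$, $\lambda=0$ and $T$ large. Submit a sequence of weight just above $G/T$ in cycle 1, and a very light one in cycle $T+1$. The optimum benchmarks once, in cycle 2, and pays about $G$. The rule benchmarks in cycle 1. Had its counter then returned to zero, it would let the second sequence wait at a cost of about $G$, and pay about $3G$ in total. The reflection instead sets $z=G$, so the second benchmark starts at once.

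## 3. The guarantee

**Theorem 1.** *Consider any input and any schedule for it with $k^*$ benchmarks and weighted waiting time $D^*$. The rule completes all sequences, and its cost is at most*
$$
2mGk^*+2D^*+(\lambda+1)W. \tag{6}
$$
*In particular, its cost is at most $\max\{2m,\lambda+1\}\cdot\mathrm{OPT}$.*

The proof follows the general pattern of dual fitting. Each cycle receives a charge. Twice the total charge pays for the rule, and the total charge is bounded using the comparison schedule.

### 3.1 Blocks

From now on $q^u$ and $h$ refer to the rule. Put $g=\Gamma/P$. Let block $i$ start in cycle $s_i$, and call cycle $s_i+p-1$ its *position* $p$, for $1\le p\le P$. The certified positions are $\lambda+1,\dots,P$. *Gap $i$* is the possibly empty run of idle cycles just before block $i$. Write
$$
a_i=a(s_i),\qquad b_i=h(s_i-1),\qquad c_i=\sum_{t\in\text{gap }i}h(t),
$$
$$
r_i(p)=\min\{h(s_i+p-1),\,b_i\},\qquad R_i=\sum_{p=1}^Pr_i(p).
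$$
Let $B_i$ be the counter after block $i$. Then $B_0=0$ and $B_i=|B_{i-1}+c_i+R_i-\Gamma|$.

**Lemma 2.** *The counter stays in $[0,\Gamma]$, and $b_i\le g$ for all $i$. The rule completes all sequences in a finite number $k$ of blocks, and $h=0$ after the last block. Moreover,*
$$
\sum_th(t)\le\sum_{i=1}^k(c_i+R_i)+\lambda W. \tag{7}
$$

*Proof.* Fix a block $i$ and a layer $u$. Let $f^u$ solve (3) with equality during the block, starting from zero instead of $q^u(s_i-1)$. The recursion is monotone and 1-Lipschitz, so
$$q^u(t)\le q^u(s_i-1)+f^u(t)$$
throughout the block.

Regard $\alpha^u$ as counting arrivals. There are $n\le mT$ of these in the block, at positions $p_1\le\dots\le p_n$. At most $m$ arrive per cycle, so $p_l\ge\lceil l/m\rceil$ and $p_{l+m}>p_l$. Assign arrival $l$ to position
$$d_l=\max\{p_l,\ \lambda+\lceil l/m\rceil\}.$$
These positions are certified and nondecreasing, and they satisfy $d_{l+m}>d_l$ and $d_l-p_l\le\lambda$. The assignment is therefore feasible. Its backlog obeys (3), and so dominates $f^u$. Hence $f^u=0$ at the end of the block, and the sum of $f^u$ over the block is at most $\lambda n$.

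Integrating over $u$ shows that $h\le b_i$ at the end of block $i$, and that
$$
\sum_{t\in\text{block }i}h(t)-R_i=\sum_{t\in\text{block }i}(h(t)-b_i)^+\le\lambda\int_0^\infty\sum_{t\in\text{block }i}\alpha^u(t)\,du. \tag{8}
$$

If gap $i$ is nonempty, the test in its last cycle gives $Pb_i\le\Gamma$. If it is empty, then $b_i\le b_{i-1}$, or else $i=1$ and $b_1=0$. By induction $b_i\le g$, so $R_i\le\Gamma$. Both updates of the counter therefore keep it in $[0,\Gamma]$.

It follows that a block can start only when $a(t)>0$. A sequence is then pending, so each block runs at least one sequence, and $k$ is finite. After the last block, $h(t)=a(t)$ is nondecreasing and has sum at most $\Gamma$. It is therefore zero. Since $V$ also vanishes eventually, all sequences are completed. Summing (8) over the blocks gives (7). ∎

### 3.2 Charges

Define
$$
X_i=(\Gamma-B_{i-1}-c_i-R_i)^+,\qquad Z_i=c_i+R_i+X_i .
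$$
The identity $|v|=v+2(-v)^+$ turns the update (5) into
$$
B_i=B_{i-1}+Z_i+X_i-\Gamma. \tag{9}
$$
Also $X_i\le B_i$, with equality when $X_i>0$. Summing (9) gives
$$
k\Gamma+\sum_i(c_i+R_i)=2\sum_iZ_i-B_k\le2\sum_iZ_i. \tag{10}
$$

Next, $Z_i$ is spread over individual cycles. Let $\bar a_i=\min\{a_i,g\}$, so that $r_i(p)\le b_i\le\bar a_i$. Block $i$ started because $\Gamma-B_{i-1}-c_i<Pa_i$. The left side is also at most $\Gamma=Pg$. Hence $X_i\le P\bar a_i-R_i$, and one can choose numbers $x_i(p)$ with
$$
0\le x_i(p)\le\bar a_i-r_i(p),\qquad \sum_px_i(p)=X_i .
$$
The *charge* $y(t)$ is $h(t)$ in a gap, $r_i(p)+x_i(p)$ at position $p$ of block $i$, and zero after the last block. Gap $i$ and block $i$ together carry the charge $Z_i$.

An individual $Z_i$ may exceed $\Gamma$. The next lemma shows that such excesses do not accumulate. For $0\le i\le k$ and $1\le p\le P$, put
$$
E_i(p)=\min\{B_i,\ g(P-p+1)\}.
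$$

**Lemma 3.** *If $1\le i\le k$ and $L\le E_{i-1}(p)$, then*
$$
L+Z_i-\Gamma\le\min\Big\{B_i,\ \sum_{p'\ge p}r_i(p')\Big\}\le E_i(p).
$$

*Proof.* The second inequality follows from $r_i\le g$. For the first, (9) gives
$$L+Z_i-\Gamma\le B_i-X_i\le B_i.$$
If $X_i>0$, then $B_i-X_i=0$ and the proof is complete. If $X_i=0$, it remains to show that
$$
L+c_i+\sum_{p'<p}r_i(p')\le\Gamma. \tag{11}
$$
When gap $i$ is empty, the left side is at most $g(P-p+1)+g(p-1)=\Gamma$.

Otherwise, consider the last cycle of the gap. It had $a=b_i$, and its test was made with $z=B_{i-1}+c_i-b_i$. The test therefore gives $B_{i-1}+c_i+(P-1)b_i\le\Gamma$, which implies (11). ∎

### 3.3 Comparison with an arbitrary schedule

**Lemma 4.** *If a schedule has $k^*$ benchmarks and avoidable backlog $h^*$, then*
$$
\sum_iZ_i\le\Gamma k^*+\sum_th^*(t).
$$

*Proof.* **Step 1: a regular comparison.** Cover the cycles in which the comparison schedule runs a sequence by disjoint *windows* of $T$ cycles. Start each window at the first such cycle not yet covered. The starting cycles are at least $T$ apart, so different benchmarks certify them. There are thus at most $k^*$ windows. Call their union $S'$.

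Let $q'^u$ solve (3) with equality, with $n(t)=m\mathbf 1_{S'}(t)$ and $q'^u(0)=0$. Put $h'=\int q'^u\,du$. By Lemma 1, $h'\le h^*$. Define the *loss* in cycle $t$ as $(y(t)-h'(t))^+$. It suffices to show that the total loss is at most $\Gamma$ times the number of windows.

Let $S$ be the set of cycles certified by the rule. Define its *lag* by $\delta(0)=0$ and
$$
\delta(t)=\big(\delta(t-1)+\mathbf 1_{S'}(t)-\mathbf 1_S(t)\big)^+. \tag{12}
$$
The rule satisfies (3) with equality for $n(t)=m\mathbf 1_S(t)$. Induction, using $(v+v')^+\le v^++v'^+$, gives $q^u(t)\le q'^u(t)+m\delta(t)$ in every layer. Hence
$$
\delta(t)=0\quad\Longrightarrow\quad h(t)\le h'(t). \tag{13}
$$
When the lag is zero, the loss is therefore zero in a gap, and at most $x_i(p)$ at position $p$ of block $i$.

**Step 2: episodes.** The first *episode* starts at the first cycle of $S'$. It ends at the first cycle, from its start onwards, that has $\delta=0$ and is either outside $S'$ or the last cycle of a window. The next episode starts at the next cycle of $S'$, and so on. The last episode may never end. Each window lies in exactly one episode, and $\delta=0$ outside the episodes.

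In every cycle $t$ of an episode, either $t\in S'$ or $\delta(t-1)>0$. The positive part in (12) is therefore inactive. For an episode starting at $\tau$,
$$
\delta(t)=|S'\cap[\tau,t]|-|S\cap[\tau,t]|. \tag{14}
$$
A finite episode containing $j$ windows thus ends in a cycle of $S$, namely the $(jT)$-th one from $\tau$ onwards. *Extend* it to the end of the block containing that cycle. An infinite episode is its own extension. Extended episodes may overlap, which only overcounts the loss.

**Step 3: there is no loss outside the extended episodes.** For idle cycles this follows from (13). Let $t$ lie in block $i$ but in no extended episode. Then no episode meets $[s_i,t]$. Hence $\delta(s_i-1)=0$, and $S'$ does not meet $[s_i,t]$. By (13),
$$
h'(t)\ge h'(s_i-1)+\int_0^\infty\alpha^u(s_i)\,du\ge a_i\ge y(t).
$$

**Step 4: an extended episode with $j$ windows has loss at most $j\Gamma$.** Let it start at $\tau$, and define $i$, $p$ and $L_0$ as follows.

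- Suppose $\tau$ is a certified cycle of a block, other than its first certified cycle. Call that block $i-1$ and the position $p+1$, so that $\lambda+1\le p\le P-1$. The lag is zero at $\tau-1$ and stays zero to the end of this block. The loss from $\tau$ to that point is at most
$$L_0=\sum_{p'>p}x_{i-1}(p')\le\min\{X_{i-1},\,g(P-p)\}\le E_{i-1}(p).$$
- Otherwise, let $i$ be the first block ending at or after $\tau$, with $i=k+1$ if there is none. Put $p=P$ and $L_0=0\le E_{i-1}(p)$.

In both cases, the cycles of $S$ from $\tau$ onwards consist of $P-p$ cycles of block $i-1$, followed by $T$ cycles from each of the blocks $i,\dots,k$. For $0\le n\le k-i+1$, put
$$
L_n=L_0+\sum_{l=i}^{i+n-1}(Z_l-\Gamma).
$$
Repeated use of Lemma 3 gives $L_n\le E_{i+n-1}(p)$. For $n\ge1$ it also gives
$$
L_n\le\sum_{p'\ge p}r_{i+n-1}(p'). \tag{15}
$$

If the episode is finite, it ends at position $p$ of block $i+j-1$, because $(P-p)+(j-1)T+(p-\lambda)=jT$. The lag is zero from that position to the end of the block, so the loss there is at most the $x$ part of the charge. In the rest of gaps and blocks $i,\dots,i+j-1$, bound the loss by the whole charge. By (15), the total is at most
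$$
L_0+\sum_{l=i}^{i+j-1}Z_l-\sum_{p'\ge p}r_{i+j-1}(p')\le j\Gamma .
$$

If the episode is infinite, the lag stays positive after its last window. By (14), fewer than $jT$ cycles of $S$ lie at or after $\tau$. Hence $n=k-i+1\le j-1$. The loss is then at most $L_n+n\Gamma\le B_k+n\Gamma\le j\Gamma$.

Summing over the episodes proves the lemma. ∎

*Proof of Theorem 1.* The rule pays $k\Gamma$ for its benchmarks. By (1), (4), (7), (10) and Lemma 4, its cost is at most
$$
(\lambda+1)W+\sum_tV(t)+2\Gamma k^*+2\sum_th^*(t).
$$
Applying (4) to the comparison schedule gives (6). Since that schedule costs $Gk^*+D^*+W$, the stated ratio follows. ∎

## 4. Two cases of remote user demand

Each term in $\max\{2m,\lambda+1\}$ is forced by a simple pattern of submissions. Both patterns are fixed in advance, so the bounds also apply to randomised rules.

### 4.1 A single urgent submission

**Theorem 2.** *For any $m$, $\lambda$, $T$ and $G>0$, no online rule is $\rho$-competitive with $\rho<\lambda+1$.*

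*Proof.* On the empty input, a $\rho$-competitive rule starts at most $\beta/G$ benchmarks in expectation. Let $\pi_t$ be the probability that it starts one in $[t-P+1,t-1]$. Then $\pi_t\to0$ as $t\to\infty$.

Now submit a single sequence of weight $w$ in a cycle $t>\lambda$. With probability at least $1-\pi_t$, it cannot run before cycle $t+\lambda$. The optimum benchmarks in advance and pays $G+w$. Thus
$$
(1-\pi_t)(\lambda+1)w\le\rho(G+w)+\beta .
$$
Let $w\to\infty$ and then $t\to\infty$. ∎

For one apparatus and $\lambda\ge1$, the rule is therefore optimal for every individual choice of $T$ and $G$. With the parameters of Ref. [1], the best possible ratio is exactly 2.

### 4.2 Bursts of submissions

When a burst arrives, the server cannot tell whether it will stop or continue. If it continues, any initial delay persists. If it stops, early benchmarks are wasted. This dilemma also underlies the deterministic lower bound of Ref. [7]. Bursts lasting many cycles make it effective against randomised rules and against several apparatuses.

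**Theorem 3.** *For any $m$, $\lambda$ and $0<\rho<2m$, there is a $T$ such that, with $G=T$, no online rule is $\rho$-competitive. This holds even if all weights equal 1.*

*Proof.* Choose an integer $n$, and then $T>\max\{2mn,\lambda\}$, so large that
$$
2m\Big(1-\frac{\lambda+2\rho}{n}\Big)>\rho\Big(1+\frac{6m^2n^2}{T}\Big). \tag{16}
$$
Suppose that a $\rho$-competitive rule exists for $G=T$.

A *burst* consists of $m$ submissions in each of $n$ consecutive cycles. The input $J$ has $K$ pairs of bursts. For $0\le i<K$, the two bursts of pair $i$ start at
$$\tau_i=\lambda+1+3Ti\qquad\text{and}\qquad\tau_i+T+n-1.$$
Cycles of different bursts are at least $T$ apart, so no benchmark certifies cycles of two bursts.

*The optimum on $J$.* Serve pair $i$ with one benchmark, which certifies the $T$ cycles starting at $\tau_i+n+mn-1$. Run the first burst in the first $mn$ of these cycles. Run the second burst, in order of submission, in the last $mn$, which begin exactly when that burst begins. Every response time is at most $3mn$. Hence
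$$
\mathrm{OPT}(J)\le K(T+6m^2n^2). \tag{17}
$$

*The rule must serve every burst almost at once.* Fix a burst of $J$, and let $U$ be the number of sequences pending under the rule at its end. Let $J'$ agree with $J$ up to that point and then continue with $H$ periods. Each period has $\lambda$ cycles without submissions, followed by $T$ cycles with $m$ submissions each. The distribution of $U$ is the same for $J$ and $J'$.

On $J'$, an offline schedule can avoid all waiting by benchmarking every apparatus just before each burst and at the start of each period. Thus
$$\mathrm{OPT}(J')\le\kappa+Hm(G+T)=\kappa+2HmT,$$
where $\kappa$ does not depend on $H$.

Each period brings $mT$ sequences, and by the proof of Lemma 1 at most $mT$ can be run in it. The rule therefore starts every period with at least $U$ pending. Within a period this number falls by at most $m\lambda$. The cost of the rule on $J'$ is consequently at least $(U-m\lambda)HT$. Competitiveness, with $H\to\infty$, gives
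$$
\mathbb E\,U\le m(\lambda+2\rho).
$$

*The cost on $J$.* During the chosen burst the rule runs at least $mn-U$ sequences. One benchmark can certify at most $n$ of these runs. The expected number of benchmarks certifying a cycle of this burst is thus at least $m(1-(\lambda+2\rho)/n)$.

This holds for each of the $2K$ bursts, and no benchmark is counted twice. With (17),
$$
2KmT\Big(1-\frac{\lambda+2\rho}{n}\Big)\le\rho K(T+6m^2n^2)+\beta .
$$
Dividing by $KT$ and letting $K\to\infty$ contradicts (16). ∎

Together, Theorems 1–3 give the main result.

**Corollary.** *For every $m\ge1$ and $\lambda\ge0$, the smallest competitive ratio that can be guaranteed for all $T$ and $G$ is*
$$\max\{2m,\ \lambda+1\}.$$
*It is the same for deterministic and randomised rules, and for equal and general weights.*

Ref. [7] also states a constant ratio, 12, for equal weights on any number of machines. In the model of Section 2.1, which I understand to be theirs when $\lambda=0$, Theorem 3 excludes this for $m\ge7$. I have not traced the discrepancy to a particular step of their argument. None of the proofs above depends on it.

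## 5. Outlook

The rule changes only the order of the queue and the timing of benchmarks. It can therefore be placed between the web server and the control program of a system such as that of Ref. [1]. Since Theorem 1 holds for every input, the operator may assign weights in any way at submission. For example, experts may receive a large weight, or a sequence may receive less weight when its author already has many in the queue. I claim no gain over FIFO when all weights are equal and benchmarks have negligible price.

The model has limits. It treats the validity period $T$ as given and does not describe failed benchmarks or repairs. Runs made only to keep the apparatus thermally stable may fill the idle cycles, but they are not counted as checks. For users in a closed optimisation loop, the comparison is with the best schedule for the submission times that actually occurred.

Two questions remain. The bound $2m$ is a worst case over $T$ and $G$, and smaller ratios may be possible for several apparatuses when these are fixed and moderate. It is also natural to ask for the optimal ratio when benchmarks can fail and force earlier sequences to be repeated.

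## References

[1] Laustsen J S, Heck R, Elíasson O, Arlt J J, Sherson J F and Weidner C A 2021 Remote multi-user control of the production of Bose-Einstein condensates for research and education, arXiv:2101.11398

[2] Heck R *et al* 2018 Remote optimization of an ultracold atoms experiment by experts and citizen scientists *Proc. Natl Acad. Sci. USA* **115** E11231

[3] Borish V and Lewandowski H J 2025 Affordances and challenges of incorporating a remote, cloud-accessible quantum experiment into undergraduate courses, arXiv:2502.00613

[4] Bender M A, Bunde D P, Leung V J, McCauley S and Phillips C A 2013 Efficient scheduling to minimize calibrations *Proc. 25th ACM Symp. on Parallelism in Algorithms and Architectures*

[5] Angel E, Bampis E, Chau V and Zissimopoulos V 2015 Calibrations scheduling problem with arbitrary lengths and activation length, arXiv:1507.02808

[6] Chen Z and Zhang J 2022 Online scheduling of time-critical tasks to minimize the number of calibrations *Theor. Comput. Sci.* **914** 1

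[7] Chau V, Li M, McCauley S and Wang K 2017 Minimizing total weighted flow time with calibrations *Proc. 29th ACM Symp. on Parallelism in Algorithms and Architectures*

[8] Dooly D R, Goldman S A and Scott S D 2001 On-line analysis of the TCP acknowledgment delay problem *J. ACM* **48** 243

[9] Karlin A R, Kenyon C and Randall D 2003 Dynamic TCP acknowledgment and other stories about $e/(e-1)$ *Algorithmica* **36** 209

[10] Lu T, Ren R and Liu S 2026 Online network design with batch processing, arXiv:2611.33678

[11] Le Boudec J-Y and Thiran P 2001 *Network Calculus* (Berlin: Springer)
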